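\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}

\title[Semi-classical limit beyond the Born approximation]{On the semi-classical limit of the quantum Boltzmann equation: beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially inhomogeneous Uehling--Uhlenbeck equation, for bosons or fermions, with the exact quantum cross section of a pair potential $\la\phi$. The potential may have a Coulomb singularity. For large smooth data, on the whole regular lifespan of the limit solution, we prove the following as the Planck constant $\eps$ tends to zero.
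(i) At fixed coupling $\la$, the solutions converge to the solution of the classical Boltzmann equation for $\la\phi$. No non-trapping condition is needed.
(ii) If $\la\to0$ as well, they converge to the solution of the Landau equation, with no relation imposed between $\la$ and $\eps$.
(iii) For screened Coulomb potentials the Coulomb logarithm is $\Lambda\sim\log(1/\max\{\eps,\la\})$ and the error in (ii) is $O(1/\Lambda)$. Up to $o(1/\Lambda)$, the solution is that of the Mott cross section with an explicit angular cutoff, given by Bloch's digamma function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The kernel of the equation of Uehling and Uhlenbeck \cite{UU} is the quantum cross section of a pair of particles. He, Lu and Pulvirenti \cite{HLP} and He, Lu, Pulvirenti and Zhou \cite{HLPZ} take its first Born approximation, and prove that homogeneous solutions tend to solutions of the Landau equation as the Planck constant $\eps$ goes to zero.

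For a potential $\la\phi$ and velocities of order one, the Born approximation requires $\la\ll\eps$. These theorems therefore describe an iterated limit, first $\la\to0$ and then $\eps\to0$. They do not give the classical limit of a gas with a fixed interaction, and they leave open whether the two limits commute. Their hypotheses also exclude a Coulomb singularity, the case for which Landau wrote his equation. We settle these three points by working with the exact cross section.

\subsection{Setting of the problem}
For $\eps,\la\in(0,1]$ and $(x,v)\in\T^3\times\R^3$ we consider
\begin{equation}\label{UU}
\pa_tf+v\cdot\na_xf=Q^{\eps,\la}(f),\qquad f|_{t=0}=f_{\rm in},
\end{equation}
\[
Q^{\eps,\la}(f)=\int_{\R^3\times\Sp^2_+}B\,\big(f'f'_*(1+\nu f)(1+\nu f_*)-ff_*(1+\nu f')(1+\nu f'_*)\big)\dd\sigma\dd v_*.
\]
Here $z=v-v_*$, $v'=\frac12(v+v_*+|z|\sigma)$, $v'_*=v+v_*-v'$ and $\cos\theta=\sigma\cdot z/|z|$. The hemisphere $\Sp^2_+$ is $\{\theta\le\pi/2\}$, and the azimuth is always integrated first. As in \cite{HLPZ}, $\nu=\pm\eps^3$. Upper signs refer to bosons and lower signs to fermions.

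\smallskip
$\bullet$ {\it Assumption on the potential.} We assume that $\phi\in C^1(0,\infty)$ is real and vanishes at infinity, and that for some $Z\in\{0,1,-1\}$,
\[
{\bf(A)}\qquad |\phi'(r)+Zr^{-2}|\le C\quad(r\le1),\qquad |\phi'(r)|\le Cr^{-4}\quad(r\ge1).
\]
The case $Z=0$ contains all radial Schwartz potentials. The case $Z=\pm1$ contains the Debye--Yukawa potentials $Ze^{-r}/r$. Set
\[
\Lambda=1\quad\text{if }Z=0,\qquad \Lambda=1+\log\frac1{\max\{\eps,\la\}}\quad\text{if }Z\ne0.
\]

$\bullet$ {\it The exact kernel.} The relative motion of two unit masses has Hamiltonian $-\eps^2\Delta+\la\phi$ and energy $|z|^2/4$. The wave number, the coupling per unit energy and the Sommerfeld parameter are
\begin{equation}\label{kg}
k=\frac{|z|}{2\eps},\qquad g=\frac{4\la}{|z|^2},\qquad \eta=\frac{kg}2=\frac{\la}{\eps|z|}.
\end{equation}
Let $u_l$ be the real solution of
\begin{equation}\label{radial}
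u_l''=k^2(V_l-1)u_l,\qquad V_l=\frac{l(l+1)}{k^2r^2}+g\phi,
\end{equation}
that behaves like a multiple of $r^{l+1}$ at $0$ and like $\sin(kr-l\pi/2+\delta_l)$ at infinity. Both asymptotic relations may be differentiated once. This defines the phase shift $\delta_l$ modulo $\pi$; see \cite[\S XI.8]{RS}. Since $\phi=O(r^{-3})$, the total cross section is finite, that is,
\[
\cA(\theta)=\frac1{2ik}\sum_{l\ge0}(2l+1)(e^{2i\delta_l}-1)P_l(\cos\theta)\in L^2(\Sp^2).
\]
The kernel in \eqref{UU} is
\begin{equation}\label{B}
B=\frac{|z|}{\la^2\Lambda}\,\cI=\frac{16}{\Lambda|z|^3}\,\frac{\cI}{g^2},\qquad \cI(\theta)=|\cA(\theta)\pm\cA(\pi-\theta)|^2 .
\end{equation}
The factor $\la^2\Lambda$ fixes the kinetic unit of time. If $Z=0$ and $\cA$ is replaced by its Born term $-\frac{\la}{4\pi\eps^2}\hat\phi(2k\sin\frac\theta2)$, then $16\pi^2B$ becomes the kernel of \cite{HLPZ}.

\smallskip
$\bullet$ {\it The limit equations.} For $\la_0\in[0,1]$ they read
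\begin{equation}\label{limit}
\pa_tf+v\cdot\na_xf=Q^{\la_0}(f),\qquad f|_{t=0}=f_{\rm in}.
\end{equation}
Given an impact parameter $b>0$, put
\begin{equation}\label{Theta}
p^2(r)=1-\frac{b^2}{r^2}-g\phi(r),\qquad \Theta(b,g)=\pi-2\int_{r_0}^\infty\frac{b\dd r}{r^2p(r)},
\end{equation}
where $r_0$ is the largest zero of $p^2$. By Sard's lemma, applied to $r^2(1-g\phi)$, this zero is simple for almost every $b$.

For $\la_0>0$, $Q^{\la_0}$ is the classical Boltzmann operator
\[
Q^{\la_0}(f)=\frac1{\la_0^2\Lambda}\int_{\R^3}\int_0^\infty\!\!\int_0^{2\pi}|z|\,(f'f'_*-ff_*)\,b\dd\varphi\dd b\dd v_*.
\]
Here $\sigma$ has polar angle $\Theta(b,g)$ and azimuth $\varphi$, and $g,\Lambda$ are taken at $(\eps,\la)=(0,\la_0)$.

For $\la_0=0$ it is the Landau operator
\[
Q^0(f)=2\pi c_\phi\,\na_v\cdot\int_{\R^3}\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big)\big(f_*\na f-f(\na f)_*\big)\dd v_*.
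\]
With $\vartheta(b)=-b\int_b^\infty\phi'(r)(r^2-b^2)^{-1/2}\dd r$, the constant is
\[
c_\phi=\int_0^\infty\vartheta^2b\dd b=\frac1{16\pi^2}\int_0^\infty\hat\phi^2r^3\dd r\quad\text{if }Z=0,\qquad c_\phi=1\quad\text{if }Z\neq0.
\]

\subsection{Main results}
We write $\lr v=(1+|v|^2)^{1/2}$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\eps$ and $\la$. For derivatives $\pa^\alpha$ in $(x,v)$ and $\kappa\ge1$, let
\[
\|f\|_{m,\kappa}=\max_{|\alpha|\le m}\ \sup_{x,v}\ e^{10\kappa\lr v}|\pa^\alpha f|.
\]

\begin{defi}
A function of $(x,v)$ is \emph{regular} if all these norms are finite. A function is regular on $[0,T]$ if it is $C^1$ in time with respect to each of them. Solutions are always non-negative.
\end{defi}

\begin{thm}[Semi-classical limit at arbitrary coupling]\label{main}
Assume {\bf(A)}. Let $f_{\rm in}\ge0$ be regular and let $\la_0\in[0,1]$.
\begin{enumerate}
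\item Problem \eqref{limit} has a unique regular solution $f^{\la_0}$ on some time interval.
\item Let $[0,T]$ be any interval on which $f^{\la_0}$ is regular. For $(\eps,\la)$ close to $(0,\la_0)$, and for both statistics, \eqref{UU} has a unique regular solution $f^{\eps,\la}$ on $[0,T]$. For all $m$ and $\kappa$,
\[
\lim_{(\eps,\la)\to(0,\la_0)}\ \sup_{t\le T}\|f^{\eps,\la}(t)-f^{\la_0}(t)\|_{m,\kappa}=0 .
\]
\end{enumerate}
\end{thm}

The second result refines the case $\la_0=0$, $Z\ne0$. Then $\vartheta(b)=Z/b+O(b|\log b|)$ as $b\to0$, so the limit
\[
C_\phi=\lim_{b_0\to0}\Big(\log b_0+\int_{b_0}^\infty\vartheta^2b\dd b\Big)
\]
exists. With $y=\sin^2\frac\theta2$, Mott's cross section for identical charges is
\[
\cI_C=\frac{g^2}{16}\Big(\frac1{y^2}+\frac1{(1-y)^2}\pm\frac{2}{y(1-y)}\cos\Big(\eta\log\frac y{1-y}\Big)\Big).
\]
Let $\psi=\Gamma'/\Gamma$ and define
\begin{equation}\label{cutoff}
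\cI_M=\cI_C\,\mathbf 1_{\{\sin(\theta/2)\ge s_0\}},\qquad s_0=\frac1k\exp\big(\operatorname{Re}\psi(1+i\eta)-C_\phi\big).
\end{equation}

\begin{thm}[The Coulomb logarithm and the constant under it]\label{coulomb}
Assume {\bf(A)} with $Z\ne0$, and let the Landau solution $f^0$ be regular on $[0,T]$. For $\eps,\la$ small, \eqref{UU} with $\cI$ replaced by $\cI_M$ has a unique regular solution $f^{\eps,\la}_M$ on $[0,T]$. As $(\eps,\la)\to(0,0)$ in any manner,
\begin{align}
\sup_{t\le T}\big\|e^{9\lr v}(f^{\eps,\la}-f^0)\big\|_{L^2}&=O(1/\Lambda),\label{rate}\\
\sup_{t\le T}\big\|e^{9\lr v}(f^{\eps,\la}-f_M^{\eps,\la})\big\|_{L^2}&=o(1/\Lambda).\label{rate2}
\end{align}
\end{thm}

\begin{rmk}
Suppose that $f_{\rm in}$ is independent of $x$ and bounded by a Maxwellian. By Guillen and Silvestre \cite{GS}, $f^0$ is then global and smooth, with a Maxwellian bound on bounded time intervals. By interpolation it is regular there. Hence for $\la_0=0$ both theorems hold for every $T$.
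\end{rmk}

\begin{rmk}
For $Z=0$ the same Landau equation is reached in the Born regime $\la\ll\eps$, in the classical regime $\la\gg\eps$, and in the crossover. For $Z\ne0$ the time scale depends on the path. If $\la=\eps^a$ with $a<1$, then $\Lambda\sim a\log(1/\eps)$, while the Born kernel gives $\log(1/\eps)$.
\end{rmk}

\begin{rmk}
The cutoff $s_0$ is comparable to the larger of the diffraction angle $1/k$ and the classical deflection $g$ at the screening length. Multiplying $s_0$ by a constant $c$ changes the operator by $-\Lambda^{-1}(\log c)\,Q^0+o(1/\Lambda)$. So the constant in \eqref{cutoff} matters at the precision of \eqref{rate2}.
\end{rmk}

\begin{rmk}
The proofs also apply with $\nu=0$. We do not treat hard cores or dynamical screening, and we give no rate in Theorem \ref{main}. Equation \eqref{UU} is the starting point: we do not derive it from many-body dynamics.
\end{rmk}

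\subsection{Short review}
For the Born kernel, Benedetto and Pulvirenti \cite{BP} proved convergence of the operator. Weak convergence of homogeneous solutions is proved in \cite{HLP}, and strong convergence with a rate, for short times, in \cite{HLPZ}. The last two papers assume $\int\hat\phi^2r^3\dd r<\infty$, which fails when $Z\ne0$. A limit that keeps the statistical factors is studied in \cite{GPTW}. The exact cross section appears in the low-density analysis of \cite{BCEP}.

The passage from the classical Boltzmann equation to the Landau equation is treated in \cite{DL,AV,HY,HZ}. In the Coulomb case these works use Rutherford's formula with a prescribed cutoff, or an explicit model of screening.

Semi-classical asymptotics of the amplitude go back to Ford and Wheeler \cite{FW}. For rigorous results with smooth potentials at fixed coupling, see Yajima \cite{Ya} and Robert and Tamura \cite{RT}. The function $\operatorname{Re}\psi(1+i\eta)$ was found by Bloch \cite{Bl} in the theory of stopping power, and Lindhard and S{\o}rensen \cite{LS} rederived it from phase shifts. We know of no earlier convergence theorem for solutions of \eqref{UU} with the exact kernel.

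\subsection{Difficulties, strategies and new ideas}
The kernel \eqref{B} has no closed formula. When $\la\gg\eps$ it oscillates rapidly in $\theta$ and $|z|$, and it may have caustics and resonances. We must nevertheless know its angular moments to precision $o(g^2)$, uniformly in $\eta\in(0,\infty)$. The oscillation in $|z|$ also leaves us without the cancellation lemma used in \cite{AV,HLPZ}.

\underline{\it Step 1.} The angular moments depend only on the differences $\delta_{l+1}-\delta_l$. These are boundary values of a closed linear system for three bilinear expressions in $u_l,u_{l+1}$. In this system $k$ appears only through a term $k^{-2}U''$. We can therefore take weak limits through the turning point, with no WKB construction. The first identity in \eqref{GG} is that of Gaspari and Gyorffy \cite{GG}. Compactness comes from a radial Morawetz estimate in the spirit of \cite{PV}, and resonances are removed by averaging in energy.

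\underline{\it Step 2.} We prove a stability estimate that uses only the bound on the second angular moment. The operator that the cancellation lemma would control is treated as a Fourier multiplier and absorbed by the dissipation. The integration by parts for terms of penultimate order follows \cite{Ch,HLPZ}, and time-dependent weights are used as in \cite{AMUXY}.

\subsection{Organization of the paper}
Section 2 contains the scattering theory. Section 3 gives the energy estimates, and Section 4 turns them into existence and stability. The theorems are proved in Section 5.

\section{Analysis of the exact cross section}

In this section $k,g>0$ are free parameters. Constants depend only on $\phi$ and on the test polynomial. Put
\[
b_l=\frac{l+1}k,\qquad \Delta_l=\delta_{l+1}-\delta_l,\qquad \ell=\log_+\min\{k,1/g\}.
\]
Let $\cP$ be the set of even $l\ge0$ for bosons, and of odd $l$ for fermions. A \emph{test polynomial} is an even real polynomial $\Psi$ with $\Psi(1)=0$. We write $\cI[\Psi]=\int_{\Sp^2_+}\Psi(\cos\theta)\cI\dd\sigma$ and $\Psi^0(t)=1-t^2$.

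\begin{prop}\label{scatt}
Let $\Psi$ be a test polynomial.
\begin{enumerate}
\item For all $k,g$, we have $\cI[\Psi^0]\lesssim g^2(1+|Z|\ell)$.
\item Let $k,g$ be given by \eqref{kg}, and let $(\eps,\la)\to(0,\la_0)$ with $\la_0>0$. Then
\[
\cI[\Psi]\to2\pi\int_0^\infty\Psi\big(\cos\Theta(b,4\la_0/|z|^2)\big)\,b\dd b
\]
in $L^1_{\rm loc}(0,\infty)$, as a function of $|z|$.
\item If $Z=0$, then $g^{-2}\cI[\Psi]\to-\pi\Psi'(1)c_\phi$ as $k\to\infty$ and $g\to0$.
\item If $Z\ne0$, then $|\cI[\Psi]+\pi\Psi'(1)g^2\ell|\lesssim g^2$ for all $k,g$. The same holds for $\cI_M$.
\item If $Z\ne0$, then $\cI[\Psi]-\cI_M[\Psi]=o(g^2)$ as $k\to\infty$ and $g\to0$.
\end{enumerate}
\end{prop}

\subsection{Some elementary facts}
Let $\Psi_{l,l'}=(2l+1)(2l'+1)\int_{-1}^1\Psi P_lP_{l'}\dd t$. This symmetric matrix vanishes unless $l-l'$ is even and $|l-l'|\le\deg\Psi$. Evaluating the Legendre series of $\Psi P_l$ at $t=1$ shows that each row sums to zero. Hence, if $\sum l|a_l|^2<\infty$,
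\begin{equation}\label{quad}
\int_{\Sp^2_+}\Psi\,\Big|\sum_{l\in\cP}(2l+1)a_lP_l\Big|^2\dd\sigma=-\pi\sum_{l\in\cP}\sum_{j\ge1}\Psi_{l,l+j}|a_{l+j}-a_l|^2.
\end{equation}
The choice $a_l=(e^{2i\delta_l}-1)/k$ gives
\begin{equation}\label{moment}
\cI[\Psi]=-\frac{4\pi}{k^2}\sum_{l\in\cP}\sum_{j\ge1}\Psi_{l,l+j}\sin^2(\Delta_l+\dots+\Delta_{l+j-1}).
\end{equation}

Write $\Psi(\cos\theta)=\sum_j\hat\Psi_je^{ij\theta}$. In the orthonormal Legendre basis, multiplication by $t$ is a Jacobi matrix with zero diagonal and off-diagonal entries $\frac12+O((l+1)^{-2})$. This and $\Psi(1)=0$ give
\begin{equation}\label{toeplitz}
\begin{gathered}
\Psi_{l,l+j}=4(l+1)\hat\Psi_j+O(1),\\
\Psi(\cos\theta)=-4\sum_{j\ge1}\hat\Psi_j\sin^2\frac{j\theta}2,\qquad\sum_{j\ge1}j^2\hat\Psi_j=\frac{\Psi'(1)}2.
\end{gathered}
\end{equation}
For $\Psi^0$ only $j=2$ occurs, and $\Psi^0_{l,l+2}=-2(l+1)(l+2)/(2l+3)$.

\begin{lem}\label{system}
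Let $b=b_l$, let $p^2$ be as in \eqref{Theta}, and set
\[
U=u_lu_{l+1},\qquad A=k^{-2}u_l'u_{l+1}'+p^2U,\qquad J=k^{-1}(u_lu_{l+1}'-u_l'u_{l+1}).
\]
Then $A(\infty)=\sin\Delta_l$, $J(\infty)=\cos\Delta_l$, and
\begin{gather}
J'=\frac{2b}{r^2}U,\qquad A'=-\frac b{r^2}J+(p^2)'U,\qquad k^{-2}U''=2A-4p^2U,\label{sys}\\
\sin\Delta_l=-g\int_0^\infty\phi'U\dd r,\qquad\cos\Delta_l=2b\int_0^\infty\frac U{r^2}\dd r.\label{GG}
\end{gather}
\end{lem}

\begin{proof}
We have $V_l=1-p^2-b/(kr^2)$ and $V_{l+1}=1-p^2+b/(kr^2)$. So \eqref{sys} follows from \eqref{radial}. The values at infinity come from the asymptotics of $u_l$ and $u_{l+1}$. At the origin $A$ and $J/r$ are $O(r^{2l+1})$. By \eqref{sys}, $(A-bJ/r)'=-g\phi'U$. Integrating this identity and the equation for $J$ gives \eqref{GG}.
\end{proof}

\subsection{Uniform bounds}
For $u=u_j$ put $\beta^2=j(j+1)/k^2$ and $E=k^{-2}u'^2+(1-V_j)u^2$. Then $E(\infty)=1$ and $E(0+)\ge0$, with $E(0+)=0$ if $j\ge1$. Moreover
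\begin{equation}\label{virial}
E'=(2\beta^2r^{-3}-g\phi')u^2,\qquad (rE-k^{-2}uu')'=(2-2g\phi-gr\phi')u^2.
\end{equation}
The first identity and Gr\"onwall's lemma show that
\begin{equation}\label{far}
u^2+k^{-2}u'^2\lesssim1\ \text{ on }[R,\infty)\qquad\text{whenever }\int_R^\infty|V_j'|\le\tfrac12 .
\end{equation}
Let $\Phi(r)=(1+|Z|r^{-2})(1+r)^{-4}$, so that $|\phi'|\lesssim\Phi$. Define
\[
\omega(b)=\int_0^\infty\Phi(r)\min\{1,r^2/b^2\}\dd r .
\]
Thus $\omega(b)\lesssim1+|Z|/b$ for $b\le1$, and $\omega(b)\lesssim b^{-2}$ for $b\ge1$.

\begin{lem}\label{morrey}
There is $c_0>0$ such that, if $g\omega(b_l)\le c_0$, then
\begin{equation}\label{mor}
\int_0^R(u_l^2+u_{l+1}^2)\dd r\lesssim R\min\{1,R^2/b_l^2\}\qquad\text{for all }R>0.
\end{equation}
For all $k,g,l$, we have $|\sin\Delta_l|\lesssim\min\{1,g\omega(b_l)\}$.
\end{lem}

\begin{proof}
Write $b=b_l$, $\omega=\omega(b)$ and $u=u_j$ with $j\in\{l,l+1\}$. Let $\mathcal N<\infty$ be the best constant in $\int_0^Ru^2\le\mathcal NR\min\{1,R^2/b^2\}$. We have
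\[
(|\phi|+r|\phi'|)\min\{1,r^2/b^2\}\lesssim\min\{1,r^2/b^2\}\int_r^\infty\Phi\le\omega .
\]
Summing over dyadic intervals therefore gives
\begin{equation}\label{dy}
\int_0^\infty\Phi u^2\lesssim\mathcal N\omega,\qquad\int_0^R(|\phi|+r|\phi'|)u^2\lesssim\mathcal N\omega R.
\end{equation}
Put $G=1+g\omega\mathcal N$. Integrating the first identity in \eqref{virial} over $(r,\infty)$ yields
\begin{equation}\label{Ebound}
E(r)+2\beta^2\int_r^\infty s^{-3}u^2\dd s\le CG.
\end{equation}
The second identity now gives $2\int_0^ru^2\le CGr-\frac1{2k^2}(u^2)'(r)$. Integrate this over $0<r<2R$. The last term contributes a non-positive amount, so $\int_0^Ru^2\lesssim GR$.

If $j\ge1$, then $\beta^2\ge b^2/2$, and \eqref{Ebound} at $r=0$ gives $\int_0^Ru^2\lesssim GR^3/b^2$. If $j=0$, then $b=1/k$, and \eqref{dy}--\eqref{Ebound} give $k^{-2}\int_0^Ru'^2\lesssim GR$. Since $u(0)=0$, the same bound follows.

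Thus $\mathcal N\lesssim1+g\omega\mathcal N$, which proves \eqref{mor} for small $c_0$. The bound on $\sin\Delta_l$ follows from \eqref{GG} and \eqref{dy} if $g\omega\le c_0$, and it is trivial otherwise.
\end{proof}

For the pure Coulomb potential $Z/r$, the phase shifts are $\delta_l^C=\arg\Gamma(l+1+iZ\eta)$. Their differences are
\[
\Delta_l^C=\arctan\frac{Z\eta}{l+1}=\arctan\frac{Zg}{2b_l}.
\]

\begin{lem}\label{core}
Let $Z\ne0$ and let $g$ be small. If $b_l\le\frac14$, then $\Delta_l=\Delta_l^C+O(g)$ modulo $\pi$.
\end{lem}

\begin{proof}
Let $u$ be $u_l$ or $u_{l+1}$. Here $k\ge4$ and $\beta^2\le\frac18$, so \eqref{far} holds with $R=1$. Put $d=g$ if $Z=1$ and $d=0$ if $Z=-1$. On $(0,1]$ we have $\phi=Z/r+O(1)$, and \eqref{virial} gives
\[
\big((r+d)E-k^{-2}uu'\big)'\ge\Big(2-\frac{Zg}r+\frac{Zdg}{r^2}-Cg\Big)u^2\ge u^2 .
\]
As $E(0+)\ge0$, we get $\int_0^1u^2\lesssim1$. By \eqref{GG},
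\[
\sin\Delta_l-\tan\Delta_l^C\cos\Delta_l=-g\int_0^\infty(\phi'+Zr^{-2})U\dd r=O(g).
\]
Multiplying by $\cos\Delta_l^C$ gives $\sin(\Delta_l-\Delta_l^C)=O(g)$.
\end{proof}

\subsection{Passing through the turning point}

\begin{lem}\label{turn}
Consider a sequence with $k\to\infty$, $g\to g_0\ge0$ and $b_l\to b>0$.
\begin{enumerate}
\item Suppose that the turning point $r_0$ of $(b,g_0)$ is simple, and that $u_l,u_{l+1}$ are bounded in $L^2_{\rm loc}(0,\infty)$. Then $\Delta_l\to\Theta(b,g_0)/2$ modulo $\pi$.
\item If $g_0=0$, then $g^{-1}\tan\Delta_l\to\vartheta(b)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to argue along subsequences. By hypothesis $U$ is bounded in $L^1_{\rm loc}$, and by \eqref{far} it is uniformly bounded near infinity. By \eqref{sys}, $A$ and $J$ are bounded in $BV(r,\infty)$ for each $r>0$, and they approach their values at infinity uniformly. We may assume that $U$ converges weakly to a measure and that $A,J$ converge in $L^1_{\rm loc}$. We keep the same letters for the limits. They satisfy the first two equations of \eqref{sys}, and $A=2p^2U$.

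By \eqref{radial}, $k^{-2}(u_j^2)''\ge2(V_j-1)u_j^2$. Testing with a non-negative cutoff shows that $u_l,u_{l+1}\to0$ in $L^2_{\rm loc}(\{p^2<0\})$. On this set $U=0$, hence $A=0$, and then $J=0$ by the equation for $A'$. The set contains a left neighborhood of $r_0$.

On $(r_0,\infty)$ we have $U=A/(2p^2)$, and the system becomes
\[
(A/p)'=-\tau'J,\qquad J'=\tau'A/p,\qquad\tau(r)=\int_{r_0}^r\frac{b\dd s}{s^2p(s)}.
\]
So $A/p$ is bounded, and $A(r_0+)=0=A(r_0-)$. The jump of $A$ at $r_0$ equals $(p^2)'(r_0)\,U(\{r_0\})$, and $(p^2)'(r_0)\ne0$. Hence $U$ has no atom at $r_0$, and $J(r_0+)=0$. For a constant $c$ we therefore have
\[
J=c\sin\tau,\qquad A=cp\cos\tau,\qquad U=\frac{c\cos\tau}{2p}\qquad(r>r_0).
\]
Letting $r\to\infty$ gives $(\sin\Delta_l,\cos\Delta_l)\to c(\cos\tau(\infty),\sin\tau(\infty))$. Thus $|c|=1$, and (1) follows.

If $g_0=0$, the hypothesis of (1) holds by \eqref{mor}. Now $r_0=b$ and $\cos\tau=b/r$. So $\cos\Delta_l\to c$, and the limit of $U$ is $\frac{cb}2(r^2-b^2)^{-1/2}\mathbf 1_{r>b}$. By \eqref{mor}, neighborhoods of $0$ and $\infty$ contribute uniformly little to $\int\phi'U$. Hence \eqref{GG} gives $g^{-1}\sin\Delta_l\to c\vartheta(b)/2$.
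\end{proof}

At a resonance $u_l$ can be very large. The next lemma shows that such energies are rare.

\begin{lem}\label{aver}
Let $k,g$ be given by \eqref{kg} with $|z|=\rho$. For $\rho_0>0$ and a compact set $\mathcal K\subset(0,\infty)$, there is $C$ independent of $\eps,\la,j$ such that
\[
\int_0^{\rho_0}u_j(r)^2\dd\rho\le C\qquad(r\in\mathcal K).
\]
\end{lem}

\begin{proof}
Let $H=-\pa_r^2+j(j+1)r^{-2}+\eps^{-2}\la\phi$ and $k_0=\rho_0/(2\eps)$. The spectral projection of $H$ on $(0,k_0^2]$ has a kernel with diagonal $\frac2\pi\int_0^{k_0}u_j(r)^2\dd k$. This diagonal equals the supremum of $|h(r)|^2$ over unit vectors $h$ in the range of the projection. Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $\mathcal K$. Since the centrifugal term is non-negative,
\[
\|(\chi h)'\|^2\le\operatorname{Re}\lr{Hh,\chi^2h}+\|\chi'h\|^2+C\eps^{-2}\le C\eps^{-2}.
\]
So $|h(r)|^2\le2\|\chi h\|\|(\chi h)'\|\le C/\eps$. Finally, $\mathrm d\rho=2\eps\dd k$.
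\end{proof}

\subsection{Proof of Proposition \ref{scatt}}

\underline{\it Part (1).} By \eqref{moment} and Lemma \ref{morrey},
\begin{equation}\label{dom}
|\cI[\Psi]|\lesssim\frac1k\sum_lb_l\min\{1,g^2\omega(b_l)^2\},
\end{equation}
and this bound holds term by term. The terms with $b_l\ge\frac18$ or $b_l\le g$ sum to $O(g^2)$. The remaining terms sum to $O(g^2)$ if $Z=0$. If $Z\ne0$, their sum is at most a constant times $g^2\sum_{kg<l+1<k/8}(l+1)^{-1}\lesssim g^2(1+\ell)$.

\smallskip
\underline{\it Part (2).} Let $\rho=|z|$ range over a compact subset of $(0,\infty)$. For $L>0$ let $l(L)$ be the least $l\in\cP$ with $\eps l\ge L$. Then $b_{l(L)+i}\to2L/\rho$ for each fixed $i$.

Fix $L$ and $i$. Let $X(\rho)$ be a weighted sum of the squared $L^2$ norms of $u_{l(L)+i}$ and $u_{l(L)+i+1}$ on the intervals $[1/n,n]$, $n\ge2$. By Lemma \ref{aver} we can fix positive weights so that $\int X\dd\rho\le1$ for all $\eps,\la$. For every $M$ and almost every $(L,\rho)$, Lemma \ref{turn}(1) gives
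\[
\mathbf 1_{\{X\le M\}}\sin\Big(\Delta_{l(L)+i}-\tfrac12\Theta(2L/\rho,4\la_0/\rho^2)\Big)\to0 .
\]
The set $\{X>M\}$ has $\rho$-measure at most $1/M$. So the sine tends to zero locally in measure in $(L,\rho)$.

Write \eqref{moment} as the integral of a step function of $L$, and use \eqref{dom} for domination. Since $\cP$ has density $\frac12$, \eqref{toeplitz} identifies the limit as
\[
-8\pi\int_0^\infty\sum_{j\ge1}\hat\Psi_j\sin^2\frac{j\Theta}2\ b\dd b=2\pi\int_0^\infty\Psi(\cos\Theta)\,b\dd b .
\]

\underline{\it Part (3).} Let $k\to\infty$ and $g\to0$. By Lemma \ref{turn}(2), \eqref{toeplitz} and dominated convergence, the terms of \eqref{moment} with $b_l\ge b_0$ sum to
\begin{equation}\label{outer}
-\pi\Psi'(1)\,g^2\int_{b_0}^\infty\vartheta^2b\dd b+o(g^2).
\end{equation}
This holds for any $Z$ if $b_0>0$. If $Z=0$, then $\omega$ is bounded and we may take $b_0=0$.

\smallskip
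\underline{\it Part (4).} By \eqref{dom} we may assume that $\ell$ is large, and we need only consider $g<b_l<\frac18$. There Lemma \ref{core} gives
\[
\sin^2(\Delta_l+\dots+\Delta_{l+j-1})=\frac{j^2g^2}{4b_l^2}\Big(1+O\Big(\frac1{l+1}+\frac g{b_l}+b_l\Big)\Big).
\]
By \eqref{toeplitz}, these terms sum to
\[
-2\pi\Psi'(1)g^2\sum_{l\in\cP,\ g<b_l<1/8}\frac1{l+1}+O(g^2)=-\pi\Psi'(1)g^2\ell+O(g^2).
\]

For $\cI_M$, note that $s_0$ is comparable to $(1+\eta)/k$, hence to $\max\{1/k,g\}$. Also $\sin^4\theta\,\cI_C\lesssim g^2$. For $s_0^2<\frac12$ we compute
\begin{align}
\cI_M[\Psi^0]&=\pi g^2\int_{s_0^2}^{1-s_0^2}\Big(\frac1y-1\pm\cos\Big(\eta\log\frac y{1-y}\Big)\Big)\dd y\notag\\
&=\pi g^2\Big(-2\log s_0-1\pm\frac{\pi\eta}{\sinh\pi\eta}+O(s_0^2)\Big),\label{mott}
\end{align}
using the beta integral and $|\Gamma(1+i\eta)|^2=\pi\eta/\sinh\pi\eta$. For larger $s_0$ we have $\cI_M[\Psi]=0$ and $\ell\lesssim1$. Since $\Psi+\frac12\Psi'(1)\Psi^0$ is divisible by $(1-t^2)^2$, the claim follows.

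\smallskip
\underline{\it Part (5).} Fix $b_0<\frac18$ and let $L=\lceil kb_0\rceil-1$. Then $L/(1+\eta)\to\infty$. Let $\Sigma_L[\Psi]$ be the right side of \eqref{moment}, restricted to $l<L$ and with $\Delta^C$ in place of $\Delta$. By Lemma \ref{core}, this replacement changes each squared sine by $O(g^2/b_l)$. Together with \eqref{outer}, this gives
\begin{equation}\label{match}
\cI[\Psi]=\Sigma_L[\Psi]-\pi\Psi'(1)g^2\int_{b_0}^\infty\vartheta^2b\dd b+O(b_0g^2)+o(g^2).
\end{equation}
It suffices to treat $\Psi=\Psi^0$ and the case $\Psi'(1)=0$.

Let $\Psi=\Psi^0$ and $c_n=(n^2+\eta^2)^{-1}$. With $n=l+1$ we have $\sin^2(\Delta_l^C+\Delta_{l+1}^C)=\eta^2(2n+1)^2c_nc_{n+1}$. Therefore
\[
\Sigma_L[\Psi^0]=\pi g^2\sum_{n=1}^L\big(1\pm(-1)^{n+1}\big)\,n(n+1)(c_n-c_{n+1}).
\]
Summation by parts turns the last sum into
\begin{align*}
&2\sum_{n=1}^Lnc_n-1\pm\Big(1-2\eta^2\sum_{n=1}^L(-1)^{n+1}c_n\Big)+o(1)\\
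&\qquad=2\log L-2\operatorname{Re}\psi(1+i\eta)-1\pm\frac{\pi\eta}{\sinh\pi\eta}+o(1).
\end{align*}
Insert this in \eqref{match}, compare with \eqref{cutoff} and \eqref{mott}, and let $b_0\to0$.

Now let $\Psi'(1)=0$, so that $\sum j^2\hat\Psi_j=0$. For $l\ge1+\eta$, the sum over $j$ in the $l$-th Coulomb term is then $O(\eta^2l^{-2}+\eta^4l^{-3})$. Hence $\Sigma_L[\Psi]=\Sigma_\infty[\Psi]+o(g^2)$. Also $\cI_M[\Psi]=\cI_C[\Psi]+o(g^2)$. By \eqref{match}, it remains to show that $\Sigma_\infty[\Psi]=\cI_C[\Psi]$ for fixed $k,g$.

We use the fact that $\frac1{2ik}\sum(2l+1)e^{2i\delta^C_l}P_l$ converges, in distributions away from $\theta=0$, to the Coulomb amplitude $\cA_C=-\frac{Z\eta}{2k}e^{2i\delta_0^C}y^{-1-iZ\eta}$ \cite{Ta}. Note that $\cI_C=|\cA_C(\theta)\pm\cA_C(\pi-\theta)|^2$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
\[
a^n_l=\frac{\chi(l/n)e^{2i\delta_l^C}}{ik},\qquad F_n=\sum_{l\in\cP}(2l+1)a_l^nP_l .
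\]
The first and second differences of $a^n_l$ are $O(l^{-1})$ and $O(l^{-2})$, uniformly in $n$. So the $l$-th term on the right of \eqref{quad} is $O(l^{-2})$, both for $a^n$ and for $a^n-a^{n'}$. With $\Psi=(1-t^2)^2$, this shows that $(1-t^2)F_n$ is a Cauchy sequence in $L^2$. Its limit must be $(1-t^2)(\cA_C(\theta)\pm\cA_C(\pi-\theta))$. Letting $n\to\infty$ in \eqref{quad} completes the proof. \qed

\section{Uniform upper bounds in weighted Sobolev spaces}

\subsection{A change of variables}
Put $q=v'-v$ and $w=v'_*-v$. Then $q\perp w$, $|q|=|z|\sin\frac\theta2$ and $|w|=|z|\cos\frac\theta2$. The four velocities are the corners of a rectangle:
\[
y_0=v,\qquad y_1=v+q,\qquad y_2=v+w,\qquad y_3=v+w+q=v_*.
\]
Let $\mu(\mathrm dw\,\mathrm dq)$ be the image of $B\dd\sigma\dd v_*$. In Sections 3 and 4, $\mu$ may be any non-negative rotation-invariant measure on $\{w\perp q,\ 0<|q|\le|w|\}$ such that
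\begin{equation}\label{H}
\int_{R\le|w|<2R}|q|^2\dd\mu\le KR^2\lr R^{1/2}\qquad\text{for all }R>0.
\end{equation}
Rotation invariance implies that $\mathrm dv\dd\mu$ is preserved by three maps:
\begin{itemize}
\item[(S1)] $q\mapsto-q$;
\item[(S2)] $(v,q)\mapsto(v+q,-q)$, which exchanges $y_0$ with $y_1$ and $y_2$ with $y_3$;
\item[(S3)] the rotation of $(w,q)$ by $\pi$ around $w+q$, which sends $q$ to a vector $\tilde q$ with $|q+\tilde q|\le2|q|^2/|w|$.
\end{itemize}
Write $h_i=h(y_i)$, $Dh=h_1-h_0$ and $D_*h=h_3-h_2$. The collision operator is $Q(f)=\int\Pi\dd\mu$, where
\begin{gather}
\Pi=f_1f_2(1+\nu f_0+\nu f_3)-f_0f_3(1+\nu f_1+\nu f_2)=n_*Df-nD_*f,\label{Pi}\\
n=\tfrac12(f_0+f_1)+\nu f_0f_1,\qquad n_*=\tfrac12(f_2+f_3)+\nu f_2f_3.\notag
\end{gather}
Each monomial in the first expression contains a diagonal of the rectangle, and $|y_0|^2+|y_3|^2=|y_1|^2+|y_2|^2\gtrsim|v|^2+|w|^2$. Also $\Pi=0$ at $q=0$. So for regular $f$ and every $a$,
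\begin{equation}\label{pointwise}
|\Pi(w,q)+\Pi(w,-q)|\le C_{a,f}|q|^2e^{-a|v|-a|w|}.
\end{equation}
The same holds for derivatives in $(x,v)$. Thus $Q$ is continuous on regular functions, uniformly under \eqref{H}, and its cubic part is $O(\nu)$.

In the rest of this section $\mu$ is finite with bounded support. We fix $m\ge20$, $N=2m-4$ and $\kappa\ge1$, and assume
\begin{equation}\label{boot}
f\ge0\text{ is regular},\qquad|\nu|\le1,\qquad|\nu|f\le\tfrac12,\qquad\|f\|_{m,\kappa}\le M.
\end{equation}
Constants depend only on $K,M,m,\kappa$. The weight $W=e^{c\kappa\lr v}$ is called \emph{light} if $9.8\le c\le9.9$, and \emph{heavy} if $10.9\le c\le11$. Put
\[
\zeta=e^{-\lr v/10},\qquad\|G\|_*=\|\lr v^{1/4}G\|_{L^2},\qquad\mathrm d\tilde\mu=|q|^2(1+|w|^{-1})\dd\mu .
\]
For light $W$ and $|\alpha|\le m$ we have $|\pa^\alpha f|\lesssim\zeta/W$. Our goal is the following estimate, in which $Q'(f)$ is the differential of $Q$ and the products are those of $L^2_{x,v}$.

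\begin{prop}\label{energy}
Assume \eqref{H} and \eqref{boot}. For light or heavy $W$,
\begin{equation}\label{E0}
\lr{Q(f),W^2f}\le C\|Wf\|_*^2 .
\end{equation}
For light $W$, regular $h$ and $|\alpha|=N$,
\begin{align}
\lr{Q'(f)h,W^2h}&\le C\|Wh\|_*^2,\label{E1}\\
\lr{\pa^\alpha Q(f),W^2\pa^\alpha f}&\le C\sum_{|\beta|\le N}\|W\pa^\beta f\|_*^2.\label{E2}
\end{align}
\end{prop}

The lemmas below hold at fixed $x$. We call $v+sq$ a \emph{left point} and $v+w+sq$ a \emph{right point}, for fixed $s\in[0,1]$.

\begin{lem}\label{schur}
Let $y_L$ be a left point, $y_R$ a right point, and $y,y'$ points of either kind. Then
\[
\iint|G(y)H(y')|\,\zeta(y_L)\zeta(y_R)\dd\tilde\mu\dd v\lesssim\|G\|_*\|H\|_*.
\]
If $y$ and $y'$ are both left points, the factor $\zeta(y_L)$ may be omitted.
\end{lem}

\begin{proof}
By Cauchy--Schwarz and translation in $v$, it suffices to show that
\[
\int\zeta(v\pm w+sq)\dd\tilde\mu\lesssim\lr v^{1/2}\qquad(|s|\le1).
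\]
On $\{R\le|w|<2R\}$, the vector $\pm w+sq$ has a radial distribution with radii in $[R,3R]$. For $R\le1$ this set has $\tilde\mu$-measure $O(R)$. For $R\ge1$ it has measure $O(R^{5/2})$, and the mean of $\zeta(v+\cdot)$ over a sphere of radius $r\ge1$ is $O(r^{-2}e^{-|r-|v||/20})$. Sum over dyadic $R$.
\end{proof}

\subsection{Collisions with $|q|>1$}
Here $\mathrm d\mu\le\mathrm d\tilde\mu$, and we estimate each monomial of \eqref{Pi} separately. We claim that
\begin{equation}\label{geo}
|y_0|\le|y_1|+0.9|y_2|.
\end{equation}
If $|y_1|\le|y_2|/4$, this follows from $|q|\le|y_1-y_2|/\sqrt2$. Otherwise it follows from $|y_0|^2\le|y_1|^2+|y_2|^2$. Hence $W_0\lesssim W_iW_j^{0.9}$ for both diagonals $(i,j)=(0,3)$ and $(i,j)=(1,2)$.

For \eqref{E0}, we get $W_0f_if_j\lesssim(Wf)_i\,\zeta(y_j)$, because $0.9\cdot11=9.9$. Lemma \ref{schur} applies.

In \eqref{E1} and \eqref{E2}, each monomial has one distinguished factor: $h$ in \eqref{E1}, and the derivative of highest order in \eqref{E2}. All other factors are $O(\zeta/W)$. After multiplication by $W_0$, the monomial is bounded by $W$ times the distinguished factor, times $\zeta(y_j)$. There is a further factor $\zeta(y_i)$ unless the distinguished factor sits at the left point $y_i$. Lemma \ref{schur} applies again.

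From now on we restrict $\mu$ to $|q|\le1$. Then $W$ and $\zeta$ vary by bounded factors along the two sides parallel to $q$.

\subsection{A substitute for the cancellation lemma}

\begin{lem}\label{coef}
Let $c(v,w,q)$ be a $C^2$ function that vanishes at $q=0$.
\begin{enumerate}
\item Let $i\in\{0,1\}$, and let $c$ and its derivatives up to order two be $O(\zeta(y_2))$. Then
\begin{align*}
\Big|\iint c\,h_i\,(W^2h)_0\dd\mu\dd v\Big|&\lesssim\|Wh\|_*^2,\\
\Big|\iint c\,h_i\,(WG)_0\dd\mu\dd v\Big|&\lesssim(\|Wh\|_*+\|W\na h\|_*)\|G\|_*.
\end{align*}
\item Let $i\in\{2,3\}$, and let $c$ and its derivatives up to order two be $O(\zeta(v)/W(v))$. Then
\[
\Big|\iint c\,h_i\,(WG)_0\dd\mu\dd v\Big|\lesssim\|Wh\|_*\|G\|_*.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We reduce each integral to Lemma \ref{schur}, using $|h_i|\le\zeta(y_i)|Wh|_i$ in part (2).

If $i=0$ or $i=2$, the symmetry (S1) fixes $y_0$ and $y_i$, and it removes the part of $c$ that is linear in $q$.

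If $i=3$, write $c=q\cdot\na_qc(v,w+q,0)+O(|q|^2\zeta/W)$. The symmetry (S3) fixes $y_0$ and $y_3$, and it replaces the factor $q$ by $(q+\tilde q)/2=O(|q|^2/|w|)$.

Let $i=1$. For the second bound write $h_1=h_0+\int_0^1q\cdot\na h(v+sq)\dd s$. In the first bound the integrand is $\hat c\,(Wh)_0(Wh)_1$ with $\hat c=cW_0/W_1$. Use (S2) and $\hat c(v,w,q)+\hat c(v+q,w,-q)=O(|q|^2\zeta(y_2))$.
\end{proof}

The remaining operator is $Sh=\int(h_2-h_3)\dd\mu$. Under \eqref{H} alone its convolution kernel need not be bounded in $L^1$. Put
\[
n^0=f+\nu f^2,\qquad\mathcal D(H)=\iint n_*(DH)^2\dd\mu\dd v .
\]
By \eqref{boot}, $n_*\ge\frac14(f_2+f_3)\ge\frac16n^0(y_2)\ge0$.

\begin{lem}\label{S}
For light $W$,
\begin{align}
\|\zeta Sh\|_{L^2}&\lesssim\|Wh\|_{L^2}+\|\na h\|_{L^2},\label{S1}\\
|\lr{n^0Sh,W^2h}|&\le\tfrac14\mathcal D(Wh)+C\|Wh\|_{L^2}^2.\label{S2}
\end{align}
\end{lem}

\begin{proof}
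All norms in this proof are $L^2$ norms. For dyadic $R$, a subscript $R$ on $\mu$, $S$ or $\mathcal D$ means restriction to $R\le|w|<2R$. With $j_0(s)=\sin s/s$, the operator $S_R$ has Fourier multiplier
\[
s_R(\xi)=\int\big(j_0(|\xi||w|)-j_0(|\xi||w+q|)\big)\dd\mu_R .
\]
Let $\tau=R|\xi|$. We have $0\le|w+q|-|w|\le|q|^2/R$ and $|j_0'(s)|\lesssim\min\{s,1/s\}$. So the integrand is $O(|q|^2R^{-2}\min\{\tau^2,1\})$, and
\begin{equation}\label{mult}
|s_R|\lesssim\lr R^{1/2}\min\{\tau^2,1\}.
\end{equation}

Let $R>1$. The kernel of $S_R$ is supported in $R\le|y|\le3R$. Thus either $|v|\ge R/2$, or $S_Rh(v)$ involves only values of $h$ outside the ball of radius $R/2$. By \eqref{mult}, $\|\zeta S_Rh\|\lesssim R^{1/2}e^{-R/20}\|Wh\|$. Since $n^0W\lesssim\zeta$, these terms are acceptable in both estimates. For $R\le1$, \eqref{mult} gives $\|S_Rh\|\lesssim R\|\na h\|$, and \eqref{S1} follows.

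It remains to treat $R\le1$ in \eqref{S2}. For $\tau\ge1$ the integrand of $s_R$ is also $O(1/\tau)$. Hence it is $O(\tau^{-1}\min\{|\xi|^2|q|^2,1\})$. By rotation invariance,
\[
d_R(\xi):=\int|e^{i\xi\cdot q}-1|^2\dd\mu_R\gtrsim\int\min\{|\xi|^2|q|^2,1\}\dd\mu_R .
\]
So for each small $\gamma>0$,
\begin{equation}\label{split}
|s_R|\le\gamma d_R+C\pi_R^2,\qquad\pi_R(\xi)=\tau\mathbf 1_{\{\tau\le C/\gamma\}},\qquad\sum_R\pi_R^2\le C_\gamma .
\end{equation}

The function $n^0$ is non-negative with bounded second derivatives, so $\varrho=\sqrt{n^0}$ has a Lipschitz constant $L\lesssim1$. Put $\varrho_R=(\varrho-2LR)_+$ and $H=Wh$. Divide $\R^3$ into cubes of side $R$. On the $3R$-neighborhood of a cube with center $\bar v$, both $\varrho$ and $\varrho_R$ equal $\varrho(\bar v)+O(R)$, and $W/W(\bar v)=1+O(R)$. The operator $S_R$ has norm $O(1)$ and range at most $3R$. Summing over the cubes therefore gives
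\[
\lr{n^0S_Rh,W^2h}=\lr{S_R(\varrho_RH),\varrho_RH}+O(R)\|H\|^2 .
\]
On the support of $\mu_R$ we have $\varrho_R(v)^2\le n^0(y_2)\le6n_*$. Hence
\[
\iint|D(\varrho_RH)|^2\dd\mu_R\dd v\le12\,\mathcal D_R(H)+CR^2\|H\|^2 .
\]
By Plancherel's theorem, \eqref{split} and $|\varrho-\varrho_R|\lesssim R$,
\[
|\lr{n^0S_Rh,W^2h}|\le12\gamma\,\mathcal D_R(H)+C\|\pi_R(-i\na)(\varrho H)\|^2+C_\gamma R\|H\|^2 .
\]
Take $\gamma\le1/48$ and sum over $R\le1$.
\end{proof}

\subsection{Proof of \eqref{E0} and \eqref{E1}}
Let $H=Wh$. The coefficient $n_*$ is invariant under (S2), and
\[
Dh\,D(W^2h)=(DH)^2-\frac{(DW)^2}{W_0W_1}H_0H_1 .
\]
By Lemma \ref{schur}, for light or heavy $W$,
\begin{equation}\label{coer}
\iint n_*Dh\,(W^2h)_0\dd\mu\dd v\le-\tfrac12\mathcal D(H)+C\|H\|_*^2 .
\end{equation}

For \eqref{E0}, take $h=f$ in \eqref{coer} and write
\[
nD_*f=\tfrac12(D_*f)f_0+(\tfrac12+\nu f_0)(D_*f)f_1.
\]
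The first bound of Lemma \ref{coef}(1) applies to both terms.

For \eqref{E1}, the differential of $\Pi$ in the direction $h$ is
\begin{align*}
&n_*Dh+n^0(v)(h_2-h_3)\\
&\quad-\big((\tfrac12+\nu f_1)h_0+(\tfrac12+\nu f_0)h_1\big)D_*f\\
&\quad+\big((\tfrac12+\nu f_3)h_2+(\tfrac12+\nu f_2)h_3+(\tfrac12+\nu f_0)(h_2-h_3)\big)Df .
\end{align*}
Use \eqref{coer} and \eqref{S2} for the first line, Lemma \ref{coef}(1) for the second, and Lemma \ref{coef}(2) for the third.

\subsection{Proof of \eqref{E2}}
Derivatives in $(x,v)$ act on $\Pi$ at fixed $(w,q)$. The terms of $\pa^\alpha\Pi$ in which all derivatives fall on one factor make up $Q'(f)\pa^\alpha f$, and \eqref{E1} covers them. The other terms come from
\[
\pa^{\alpha-\beta}n_*\,D\pa^\beta f\qquad\text{and}\qquad\pa^{\alpha-\beta}n\,D_*\pa^\beta f,\qquad|\beta|\le N-1 .
\]
Since $m=N/2+2$, any factor with at most $N/2$ derivatives may be included in the coefficient $c$ of Lemma \ref{coef}. We take $G=W\pa^\alpha f$.

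\smallskip
\underline{\it Case $|\beta|<N/2$.} Include $D\pa^\beta f$ or $D_*\pa^\beta f$ in $c$, and let $h$ be the remaining factor of highest order. That order is at most $N-1$. Apply Lemma \ref{coef}(2) to the first expression, and the second bound of Lemma \ref{coef}(1) to the second.

\smallskip
\underline{\it Case $|\beta|\ge N/2$, second expression.} Let $h=\pa^\beta f$. Split $\pa^{\alpha-\beta}n$ into its value at $q=0$ and a remainder. The value at $q=0$ is $\pa^{\alpha-\beta}n^0(v)=O(\zeta/W)$, and \eqref{S1} applies. The remainder is covered by Lemma \ref{coef}(2).

\smallskip
\underline{\it Case $N/2\le|\beta|\le N-2$, first expression.} With $h=\pa^\beta f$, expand
\[
Dh=q\cdot\na h(v)+\int_0^1(1-s)\,q\otimes q:\na^2h(v+sq)\dd s .
\]
Use Lemma \ref{coef}(1) for the first term and Lemma \ref{schur} for the second.

\smallskip
\underline{\it The penultimate order.} Let $|\beta|=N-1$, $h=\pa^\beta f$ and $\pa^\alpha f=\pa h$. By (S2), the first expression contributes $-\frac12\int\pa n_*\,Dh\,D(W^2\pa h)$, where the integral is in $\mathrm d\mu\dd v\dd x$. Write $\overline h=(h_0+h_1)/2$. Then $D(W^2\pa h)=\overline{W^2}\,\pa Dh+D(W^2)\,\overline{\pa h}$. After an integration by parts the contribution is
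\[
\frac14\int\pa\big(\overline{W^2}\,\pa n_*\big)(Dh)^2-\frac12\int\pa n_*\,Dh\,D(W^2)\,\overline{\pa h}.
\]
Each integrand contains a factor $|q|^2\zeta(y_2)$ and two weighted first derivatives of $h$ at left points. Lemma \ref{schur} completes the proof of Proposition \ref{energy}. \qed

\section{Well-posedness and propagation of regularity}

\begin{prop}\label{stab}
Assume \eqref{H}. Let $F\ge0$ be regular on $[0,T]$, with $|\nu|(\|F\|_{L^\infty}+1)\le\frac12$. Put
\[
\mathcal E=\int_0^T\big\|e^{10\lr v}\big(\pa_tF+v\cdot\na_xF-Q(F)\big)\big\|_{L^2}\dd t .
\]
If $\mathcal E\le\mathcal E_0$, then $\pa_tf+v\cdot\na_xf=Q(f)$ has a unique regular solution on $[0,T]$ with $f(0)=F(0)$, and
\[
\sup_{t\le T}\|e^{9\lr v}(f-F)\|_{L^2}\le C\mathcal E,\qquad\sup_{t\le T}\|f\|_{m,\kappa}\le C_{m,\kappa}\quad\text{for all }m,\kappa.
\]
The constants $\mathcal E_0>0$, $C$ and $C_{m,\kappa}$ depend only on $K$, on $T_1=\max\{T,1\}$, and on bounds for the norms $\sup_t\|F\|_{m',\kappa'}$.
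\end{prop}

\begin{proof}
\underline{\it Step 1: truncation.} Replace $\mu$ by its restriction to $\{|q|\ge1/j,\ |w|\le j\}$. By \eqref{pointwise}, the corresponding value of $\mathcal E$ tends to the original one as $j\to\infty$.

The truncated $Q$ is a bounded polynomial map in each norm $\|\cdot\|_{m,\kappa}$. Picard iteration along characteristics gives a local solution. By the Leibniz rule and Gr\"onwall's lemma, it stays regular as long as it stays bounded. While $|\nu f|\le\frac12$, the gain term is at least $-C_j\|f_-\|_{L^\infty}$, and the loss term is $f$ times a bounded function. Hence $f\ge0$. The constants below do not depend on $j$.

\smallskip
\underline{\it Step 2: gain of weight and derivatives.} Suppose that \eqref{boot} holds on an interval $[0,t_0]\subset[0,T]$. Use the light weight with $c=9.9-t/(10T_1)$ and the heavy weight with $c=11-t/(10T_1)$. Then
\[
\pa_tW^2=-\frac{\kappa}{5T_1}\lr vW^2,\qquad C\lr v^{1/2}\le\frac{\kappa}{5T_1}\lr v+C' .
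\]
So the time derivative of the weight absorbs the extra factor in $\|\cdot\|_*^2$.

The commutator $[\pa^\alpha,v\cdot\na_x]$ has order $|\alpha|$ and constant coefficients. Derivatives of intermediate order are controlled by those of orders $0$ and $N$, by interpolation on the sets $\T^3\times(\text{unit cube})$. Therefore \eqref{E0}, \eqref{E2} and Gr\"onwall's lemma give
\[
\|e^{10.9\kappa\lr v}f\|_{L^2}+\sum_{|\beta|\le N}\|e^{9.8\kappa\lr v}\pa^\beta f\|_{L^2}\le C\qquad\text{on }[0,t_0].
\]
For $m\ge20$ we have $m+5\le0.7N$. On each of the same sets, Sobolev's inequality in dimension six gives $\|f\|_{C^{m+1}}\lesssim\|f\|_{L^2}^{0.3}\|f\|_{H^N}^{0.7}$. Since $0.3\cdot10.9+0.7\cdot9.8>10.1$, we obtain
\begin{equation}\label{gain}
\sup_{t\le t_0}\|f\|_{m+1,\,1.01\kappa}\le C(K,M,m,\kappa,T_1,F(0)).
\end{equation}

\underline{\it Step 3: continuation.} Let $[0,t_0]$ be an interval on which $h=f-F$ satisfies $\|h\|_{20,1}\le1$. The functions $F+sh$, $0\le s\le1$, satisfy \eqref{boot} with $m=20$ and $\kappa=1$. Moreover
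\[
Q(f)-Q(F)=\int_0^1Q'(F+sh)h\dd s.
\]
By \eqref{E1}, with the light weight of Step 2,
\begin{equation}\label{diff}
\sup_{t\le t_0}\|e^{9.8\lr v}h\|_{L^2}\le C\mathcal E .
\end{equation}
By \eqref{gain}, $\|h\|_{21,1.01}\le C$. Interpolating with \eqref{diff} gives $\|h\|_{20,1}\le\frac12$ if $\mathcal E_0$ is small. So the solution extends to $[0,T]$. Repeated use of \eqref{gain} bounds all its norms.

\smallskip
\underline{\it Step 4: removal of the truncation.} By \eqref{pointwise} and the Arzel\`a--Ascoli theorem, a subsequence converges as $j\to\infty$ to a regular solution with the stated bounds. Estimate \eqref{E1} also passes to the limit. Two regular solutions that agree at some time both satisfy $|\nu|f\le\frac12$ shortly afterwards, and then \eqref{diff} with $\mathcal E=0$ shows that they still agree. This proves uniqueness.
\end{proof}

\section{Asymptotic formula}

By \eqref{kg}, if $Z\ne0$ then
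\begin{equation}\label{ell}
\ell\le\Lambda+2\log_+|z|,\qquad|\ell-\Lambda|\lesssim1+\big|\log|z|\big| .
\end{equation}
So \eqref{B} and Proposition \ref{scatt}(1) give, for every $Z$ and all $\eps,\la$,
\begin{equation}\label{transfer}
\int_{\Sp^2_+}B\sin^2\theta\dd\sigma\lesssim|z|^{-3}(1+\log_+|z|).
\end{equation}
Since $|q|\le|z|\sin\theta$ and $|w|\le|z|\le\sqrt2|w|$, condition \eqref{H} holds with $K$ independent of $\eps$ and $\la$. By Proposition \ref{scatt}(4), the same is true for the operator $Q_M^{\eps,\la}$ built from $\cI_M$.

\begin{lem}\label{cons}
Let $F$ be regular on $[0,T]$, and measure errors in the norm $\int_0^T\|e^{10\lr v}\cdot\|_{L^2}\dd t$.
\begin{enumerate}
\item $Q^{\eps,\la}(F)\to Q^{\la_0}(F)$ as $(\eps,\la)\to(0,\la_0)$.
\item If $Z\ne0$, then $Q^{\eps,\la}(F)-Q^0(F)$ and $Q_M^{\eps,\la}(F)-Q^0(F)$ are $O(1/\Lambda)$.
\item If $Z\neq0$, then $Q^{\eps,\la}(F)-Q_M^{\eps,\la}(F)=o(1/\Lambda)$ as $(\eps,\la)\to(0,0)$. Here $F$ may depend on $(\eps,\la)$, provided each norm $\sup_t\|F\|_{m,\kappa}$ stays bounded.
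\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{pointwise} the cubic terms are $O(\eps^3)$, which is $o(1/\Lambda)$. We discard them.

Fix the time, $x$, $v$ and $v_*$. The function
\[
\sigma\mapsto F'F'_*=F\Big(\frac{v+v_*+|z|\sigma}2\Big)F\Big(\frac{v+v_*-|z|\sigma}2\Big)
\]
is a smooth even function of $|z|\sigma$. Its spherical derivatives of positive order are therefore $O(|z|^2e^{-a|v|-a|v_*|})$ for every $a$. The azimuthal mean of $F'F'_*-FF_*$ is a smooth even function of $\cos\theta$ that vanishes at $\theta=0$. We write it as
\[
d_0\sin^2\theta+d_1(\cos\theta)\sin^4\theta,\qquad|d_0|+\|d_1\|_{C^1[0,1]}\le C_a|z|^2e^{-a|v|-a|v_*|}.
\]
Here $4d_0$ is the spherical Laplacian of $F'F'_*$ at $\sigma=z/|z|$. The quadratic part of $Q^{\eps,\la}(F)$ is
\begin{equation}\label{repr}
\int_{\R^3}\frac{16}{\Lambda g^2|z|^3}\Big(d_0\,\cI[\Psi^0]+\int_{\Sp^2_+}d_1\sin^4\theta\ \cI\dd\sigma\Big)\dd v_* .
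\end{equation}
In $Q^0$ we may replace the outer $\na_v$ by $\na_v-\na_{v_*}=2\na_z$. This gives
\begin{equation}\label{reprL}
Q^0(F)=32\pi c_\phi\int_{\R^3}|z|^{-3}d_0\dd v_* .
\end{equation}

By \eqref{transfer}, the integrand of \eqref{repr} is $O(|z|^{-1}e^{-a|v|-a|v_*|})$ for every $a$. So (1) follows once we have convergence for almost every $z$ along subsequences.

Let $\la_0>0$. By Proposition \ref{scatt}(2), along a subsequence, $\cI[\Psi]$ converges for all test polynomials and almost every $|z|$. Even polynomials are dense in $C[0,1]$. Hence the measures $\sin^2\theta\,\cI\dd\sigma$ converge weakly to their classical counterparts, and \eqref{repr} tends to $Q^{\la_0}(F)$.

Let $\la_0=0$. For fixed $z\neq0$ we have $k\to\infty$ and $g\to0$. If $Z=0$, Proposition \ref{scatt}(3) gives $g^{-2}\cI[\Psi^0]\to2\pi c_\phi$ and $g^{-2}\cI[(\Psi^0)^2]\to0$. So \eqref{repr} tends to \eqref{reprL}.

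If $Z\ne0$, Proposition \ref{scatt}(4) and \eqref{ell} give
\[
\Big|\frac{\cI[\Psi^0]}{\Lambda g^2}-2\pi\Big|+\frac{\cI[(\Psi^0)^2]}{\Lambda g^2}\lesssim\frac{1+|\log|z||}\Lambda ,
\]
and the same holds for $\cI_M$. This proves (2) and the remaining case of (1).

For (3), multiply \eqref{repr} by $\Lambda$ and subtract the same expression for $\cI_M$. By Proposition \ref{scatt}(4), the number $g^{-2}(\cI-\cI_M)[\Psi^0]$ and the signed measure $g^{-2}\sin^4\theta\,(\cI-\cI_M)\dd\sigma$ are bounded, uniformly in $z,\eps,\la$. By Proposition \ref{scatt}(5), for fixed $z$ the number tends to zero and the measure tends weakly to zero. The latter convergence is uniform over $d_1$ in bounded subsets of $C^1[0,1]$. Dominated convergence concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (2). Apply Proposition \ref{stab} with $F=f^{\la_0}$. By Lemma \ref{cons}(1), $\mathcal E\to0$. So $f^{\eps,\la}$ exists on $[0,T]$, is bounded in every norm $\|\cdot\|_{m,\kappa}$, and converges to $f^{\la_0}$ in $L^2$, uniformly in time. Interpolation gives convergence in every norm. Since this applies to any regular solution of \eqref{limit}, it also proves the uniqueness in (1).

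For existence, apply Proposition \ref{stab} with $F(t)=f_{\rm in}$. By \eqref{pointwise}, $\mathcal E\le CT$. So the solutions $f^{\eps,\la}$ exist with uniform bounds on a short interval independent of $\eps$ and $\la$. A subsequence converges in every norm. By \eqref{pointwise} and Lemma \ref{cons}(1), the limit solves \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coulomb}]
Apply Proposition \ref{stab} with $F=f^0$ to each of the two kernels. By Lemma \ref{cons}(2), $\mathcal E=O(1/\Lambda)$. This gives \eqref{rate}, and it shows that $f_M^{\eps,\la}$ exists on $[0,T]$ with uniform bounds in every norm. Now apply Proposition \ref{stab} to the exact kernel with $F=f_M^{\eps,\la}$. By Lemma \ref{cons}(3), $\mathcal E=o(1/\Lambda)$, and \eqref{rate2} follows.
\end{proof}

\end{document}
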